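\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Charge Gap and Equation of State of a Holographic Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the D3/D7 interface between a fractional topological insulator and a trivial one. Numerical work has suggested that it carries a symmetric, compressible state with a Fermi surface. We prove that at small chemical potential the ground state is instead incompressible and breaks time reversal spontaneously. This holds for every monotone wall of finite slope, with a bound on the gap that is independent of the cutoffs. Wide walls become compressible at larger chemical potential, and we find their equation of state per unit area in closed form, with error bounds. The free energy at fixed charge has a term linear in the temperature and no quadratic term, which excludes Fermi surface scaling.
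\end{abstract}

\maketitle

\section{Introduction}

The surface of a topological insulator is gapless as long as time reversal is unbroken and interactions are weak. Its fate at strong coupling is a dynamical question, which holography turns into a variational problem for a brane.

Hoyos, Jensen and Karch \cite{HJK} described a fractional topological insulator by a probe D7-brane whose mass parameter $m(x)$ changes sign. Rozali \cite{Rozali} solved this model numerically at finite chemical potential $\mu$ and temperature $T$. He found a symmetric compressible state, with volume density proportional to $\mu^3$ at the center of the wall. He interpreted the thermal corrections as those of a Fermi surface, with hyperscaling violation exponent $\theta=2$. The density per unit area and the zero temperature problem were left open. A D5-brane analogue was later studied numerically \cite{Araujo}. A supersymmetric variant with an additional source appears in \cite{AG}.

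Near the zero of $m$ the brane resembles the $AdS_4\times S^4$ embedding, which violates the Breitenlohner--Freedman bound \cite{D7prime}. Ref.~\cite{HJK} noted this and argued that topology protects the surface. Kristjansen and Semenoff \cite{KS} studied the defect theory with a cutoff, found gapped states numerically, and suggested that the interface of \cite{HJK} could also break parity. As far as we know the question has remained open. A tachyon would not by itself settle it, since the tachyon might condense into another gapless state.

Here we minimize over all embeddings, with no symmetry assumed in $x$ or on $S^5$. There are three results.
\begin{enumerate}
\item The interface has a charge gap and a spontaneous Hall conductivity. The symmetric neutral solutions are linearly unstable (Theorem 1 and its corollary).
\item Wide walls are compressible at larger $\mu$, with an explicit equation of state per unit area (Theorem 2).
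\item At fixed density $n$ per unit area, the free energy is $\mathcal F(n,0)-\pi Tn+O(T^3)$ (Theorem 3).
\end{enumerate}

Several tools are borrowed. Averaging the second variation over the conformal vector fields of a sphere is due to Simons and to Lawson and Simons, and was applied to product spaces by Torralbo and Urbano \cite{LS}. Comparing volume growth with the bottom of a spectrum goes back to Brooks \cite{Brooks}. Theorem 2 builds on the homogeneous solutions of Karch and O'Bannon \cite{KO}. For homogeneous matter the term $-\pi Tn$ is known \cite{KKP}.

Section II sets up the problem and determines the ground state at small $\mu$. Section III treats the thermodynamics, and section IV lists what remains open.

\section{The Holographic Setup}

We set the AdS radius and $2\pi\alpha'$ to one. The background is
\[
ds^2=r^2\left(-f\,dt^2+dx_1^2+dx_2^2+dx^2\right)+\frac{dr^2}{r^2f}+d\Omega_5^2,\qquad f=1-\frac{r_H^4}{r^4},\qquad r_H=\pi T .
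\]
Masses and chemical potentials are measured as radial positions, and their physical values are larger by $\sqrt\lambda/2\pi$. We combine $r$ and $S^5$ into a vector $Y=(\vec\rho,w)\in\mathbb R^4\times\mathbb R^2$, with $r=|Y|$ and $w=(y,z)$. The complex mass is $y+iz$, so time reversal acts as $z\to-z$. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection*{Action and Boundary Conditions}

As in \cite{Rozali}, the brane is static and invariant under translations in $x_1,x_2$, and its only gauge field is $A=A_t$. The Wess--Zumino term then vanishes. The brane is a five dimensional surface $\Sigma$ in the space with metric
\[
g=r^2dx^2+\frac{dr^2}{r^2f}+d\Omega_5^2 .
\]
Its DBI action per unit time and interface area, in units of $2\pi^2T_{D7}$, is
\begin{equation}
S[\Sigma,A]=\int_\Sigma\sqrt{1-E^2}\,d\sigma,\qquad d\sigma=\frac{r^3\sqrt f}{2\pi^2}\,d\mathrm{vol}_g,\qquad E=\frac{|\nabla A|}{r\sqrt f}.
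\end{equation}
We call $\sigma$ the area. For a graph $y(x,\rho)$ at $T=0$ it is the familiar expression $d\sigma=\rho^3(1+y_\rho^2+y_x^2/r^4)^{1/2}dx\,d\rho$.

The mass $m(x)$ is any nondecreasing Lipschitz function on $[-L,L]$ with $m(-L)\le-M$ and $m(L)\ge M$, where $M>0$. Let $\ell$ be the length of the interval on which $|m|<M$, and define
\begin{equation}
K=\left[m(L)-m(-L)\right]\sup m',\qquad \Theta=M\ell+\frac{K}{M^3}.
\end{equation}
Then $K\ge\int m'^2dx$. Also $K\ge4M^2/\ell$, so $\Theta\ge4$.

Fix a cutoff $\Lambda\ge2\max|m|$. Let $\Gamma$ be the boundary of the graph $\{w=(m(x),0),\ |x|\le L,\ \rho\le\Lambda\}$. Note that $r\ge M$ on $\Gamma$. We admit every oriented surface of finite area in $\{|x|\le L,\ \rho\le\Lambda,\ |w|\le\Lambda,\ r>r_H\}$ whose boundary there is $\Gamma$. It may end on the horizon, be singular, or have several sheets. Technically, $\Sigma$ is an integral current.

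For $0\le\mu\le M-r_H$, an admissible potential is a Lipschitz function with
\begin{equation}
A=\mu\ \text{ on }\Gamma,\qquad 0\le A\le r-r_H,\qquad E\le1\ \text{ on }\Sigma.
\end{equation}
The middle condition sets $A=0$ on the horizon. It also says that a string from the brane to the horizon, of energy $r-r_H-A$, cannot be created at a gain. Gauss's law is imposed by maximizing over $A$, so the grand potential and the density per unit area are
\begin{equation}
\mathcal G(\mu,T)=\inf_\Sigma\sup_AS[\Sigma,A],\qquad \Omega=\mathcal G-\tfrac12L\Lambda^4,\qquad n=-\partial_\mu\Omega .
\end{equation}
We have subtracted the area of a flat brane. The covariant counterterm differs from this by $O(T^4)$, which will not matter. A ground state is a surface that attains the infimum.

Since $S$ is concave in $A$ and the constraints are convex, $\mathcal G$ is concave in $\mu$. It is also nonincreasing, since replacing $A$ by $\min(A,\mu')$ cannot lower $S$.

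\subsection*{The Solutions}

\begin{theorem}
There is an absolute constant $c_0>0$ such that, with
\begin{equation}
\mu_*=c_0\,M\,\Theta^{-(1+2/\sqrt3)},
\end{equation}
the following holds at $T=0$ for all $L$ and $\Lambda$, and all $0\le\mu<\mu_*$. The grand potential is independent of $\mu$, so $n=0$. Ground states exist, and each of them stays in $r>\mu_*$. Each breaks time reversal and has Hall conductivity $\nu N_c/2\pi$ with $\nu\in\mathbb Z+\frac12$.
\end{theorem}

The idea is to compare two rates. A brane that reaches radius $R$ has area at least of order $R^3$ there, while stability forces this area to fall as $R^{\sqrt{12}}$.

We use two standard results \cite{GMT}. The first is compactness: area has a minimizer among integral currents with given boundary in an open set, when they are confined to a fixed bounded closed region. The second is monotonicity: a surface with bounded mean curvature has at least a fixed volume in a ball centered on one of its points, provided the ball does not meet its boundary. That volume depends only on the curvature bound and on the geometry of the ball.

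\begin{proof}
Put $\epsilon=\mu_*$. Let $\Sigma$ minimize the area in the region $r>\epsilon$, where it has boundary $\Gamma$ and may end freely on $r=\epsilon$. Write $\cA(R)$ for its area in $r<R$, and let $\tau=\log r$. We show that $\Sigma$ does not use the free boundary.

Any deformation that fixes $\Gamma$ and does not increase $r$ gives a competitor, once the part pushed into $r\le\epsilon$ is discarded. The constraint $|x|\le L$ can be ignored, because projecting $x$ onto $[-L,L]$ does not increase area.

\medskip\noindent\emph{Step 1: stability.}
Let $s_a=Y_a/r$ for $a=1,\dots,6$, and let $\eta(\tau)$ vanish for $r\ge R_0$, where $R_0<M$. Move each point along the flow of $\nabla_{S^5}s_a$ for a time $t\eta$. This leaves $r$ and $x$ unchanged.

On a tangent plane of $\Sigma$, split the metric as $1=H+B$, where $H$ comes from the $(\tau,x)$ plane and $B$ from the sphere. Then $H$ has rank at most two. Call its two largest eigenvalues $h_1,h_2$, and set $h=h_1+h_2\le2$. The flow is conformal on $S^5$, so the deformed metric is
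\[
H+\frac{B+2t\,ds_a\,d\eta+t^2(1-s_a^2)\,d\eta^2}{(\cosh t\eta+s_a\sinh t\eta)^2}=1+tg_1+t^2g_2+\dots,
\]
with
\[
g_1=-2\eta s_aB+2\,ds_a\,d\eta,\qquad g_2=\eta^2(3s_a^2-1)B-4\eta s_a\,ds_a\,d\eta+(1-s_a^2)\,d\eta^2 .
\]
The second derivative of the volume element is $\tr g_2+\frac14(\tr g_1)^2-\frac12\tr g_1^2$. Using $\sum s_a^2=1$, $\sum s_a\,ds_a=0$ and $\sum ds_a^2=B$, we find
\begin{align*}
\textstyle\sum_a\tr g_2&=5|\nabla\eta|^2-3\eta^2\tr B,\\
\textstyle\sum_a(\tr g_1)^2&=4\eta^2(\tr B)^2+4B(\nabla\eta,\nabla\eta),\\
\textstyle\sum_a\tr g_1^2&=4\eta^2\tr B^2+2|\nabla\eta|^2\tr B+2B(\nabla\eta,\nabla\eta).
\end{align*}
Now $\tr B=5-h$ and $\tr B^2=5-2h+h_1^2+h_2^2$. The six second variations therefore add up to
\begin{equation}\label{second}
\int_\Sigma\Big\{h|\nabla\eta|^2-\left[3h+(h_1-h_2)^2\right]\eta^2\Big\}\,d\sigma .
\end{equation}
As a check, this gives the known squared masses $-4$ for $AdS_4\times S^4$, where $h_1=1$ and $h_2=0$, and $-3$ for $AdS_5\times S^3$, where $h_1=h_2=1$. For a minimizer (\ref{second}) is nonnegative. Since $|\nabla\eta|\le|\eta'|$,
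\begin{equation}\label{hardy}
3\int\eta^2\,h\,d\sigma\le\int\eta'^2\,h\,d\sigma .
\end{equation}

\medskip\noindent\emph{Step 2: decay of the area.}
For $R\le R_0/e^2$, choose
\[
\eta=\log\frac{R_0}{r}\quad\text{for }\frac{R_0}{e}<r<R_0,\qquad \eta=\Big(\frac{R_0}{er}\Big)^{\sqrt3}\quad\text{for }eR<r<\frac{R_0}{e},
\]
and take $\eta$ constant for $r<eR$. The middle range cancels in (\ref{hardy}), which leaves
\[
3\Big(\frac{R_0}{e^2R}\Big)^{\sqrt{12}}\int_{r<eR}h\,d\sigma\le2\cA(R_0).
\]
To remove the factor $h$, flow along $-\psi(\tau)\partial_\tau$ with $\psi\ge0$. Let $p_x,p_\tau$ be the squared lengths of the tangential parts of the unit vectors along $x$ and $\tau$, so that $p_x+p_\tau=h$. The area cannot decrease, so
\[
\int\left[(3+p_x)\psi+p_\tau\psi'\right]d\sigma\le0 .
\]
Take $\psi=1$ for $r<R$, decreasing linearly in $\tau$ to zero at $r=eR$. This gives $3\cA(R)\le\int_{r<eR}h\,d\sigma$. Hence
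\begin{equation}\label{decay}
\cA(R)\le C\,(R/R_0)^{\sqrt{12}}\,\cA(R_0)\qquad\text{for all }R\le R_0 .
\end{equation}

\medskip\noindent\emph{Step 3: an area bound independent of the cutoffs.}
We claim that, if $\epsilon/M$ is smaller than an absolute constant,
\begin{equation}\label{area}
\cA(M/2)\le32\,\Theta M^3 .
\end{equation}

Let $Q$ be the projector onto the normal plane of $\Sigma$. Let $Q_x,Q_\rho,Q_w$ be its partial traces over the three groups of directions, which sum to two. The form $\omega=dx\wedge d^4\rho/2\pi^2$ restricts to $q\,d\sigma$ on $\Sigma$. Here $q=\pm\sqrt{q_1q_2}$, where $q_1\ge q_2$ are the eigenvalues of the $w$ block of $Q$. Define
\[
I=Q_\rho+2(Q_w-2q)=Q_\rho+2\left(\sqrt{q_1}\mp\sqrt{q_2}\right)^2\ \ge\ Q_\rho .
\]
The normal plane contains a unit vector with no $x$ component, so $1-q_1\le\min(1,Q_\rho)$. Therefore
\[
1-q=(1-q_1)+\sqrt{q_1}\left(\sqrt{q_1}\mp\sqrt{q_2}\right)\le\sqrt{Q_\rho}+\sqrt{Q_w-2q}\le\sqrt{3I/2}.
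\]
Since $1\le(1-q)^2+2q$, we obtain
\begin{equation}\label{point}
1\le\tfrac32I+2q .
\end{equation}

Along $V=\vec\rho\cdot\partial_{\vec\rho}$, the element $d\sigma$ grows at the rate
\[
4-Q_\rho-2Q_x\frac{\rho^2}{r^2}\ \ge\ Q_\rho+2Q_w=I+4q .
\]
Shrink $\Sigma$ by $\vec\rho\to e^{-t}\vec\rho$, and restore its boundary by adding the graph of $m$ over $e^{-t}\Lambda<\rho<\Lambda$. To first order in $t$ this collar has area at most $t(2L\Lambda^4+K/2)$. Minimality gives
\[
\int(I+4q)\,d\sigma\le2L\Lambda^4+K/2 .
\]
The form $\beta=\iota_V\omega$ satisfies $d\beta=4\omega$ and $\int_\Gamma\beta=2L\Lambda^4$. Apply Stokes' theorem to $\beta$ times a cutoff that rises from zero at $r=\epsilon$ to one at $r=2\epsilon$. Since $|V|_g\le1$, the cutoff produces an error of at most $C\cA(2\epsilon)$. The terms $2L\Lambda^4$ cancel, and
\begin{equation}\label{Ibound}
\int I\,d\sigma\le K/2+C\cA(2\epsilon).
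\end{equation}

Next set $\xi=M^2/(\rho^2+M^2)$, $\zeta=(1-|w|/M)_+$ and $W=\xi^3\zeta^2\le1$. Then
\[
d(\xi^2\zeta^2\beta)=4W\omega+2\xi^2\zeta\,d\zeta\wedge\beta,\qquad \int_\Gamma\xi^2\zeta^2\beta\le M^4\ell .
\]
The form $d\zeta\wedge\beta$ omits the radial $\rho$ direction, so on $\Sigma$ it is at most $(\rho/M)\sqrt{Q_\rho}\,d\sigma$ in absolute value. Also $\xi^{1/2}\rho/M\le1$. The term $2\xi^2\zeta\,d\zeta\wedge\beta$ is thus bounded by $2\sqrt{WI}\,d\sigma\le(W+I)\,d\sigma$. Stokes' theorem with the same cutoff gives
\[
4\int Wq\,d\sigma\le M^4\ell+\int(W+I)\,d\sigma+C\cA(2\epsilon).
\]
By (\ref{point}), $2W\le3I+4Wq$. Together with (\ref{Ibound}) this yields
\[
\int W\,d\sigma\le M^4\ell+2K+C\cA(2\epsilon).
\]
Finally, $W\ge1/8$ for $r<M/2$. By (\ref{decay}), $\cA(2\epsilon)\le C(\epsilon/M)^{\sqrt{12}}\cA(M/2)$, so the last term can be absorbed. This proves (\ref{area}).

\medskip\noindent\emph{Step 4: the brane avoids the horizon.}
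At $T=0$ the metric $g$ is that of the homogeneous space $H^2\times S^5$. Stationarity bounds the mean curvature of $\Sigma$ by $|\nabla\log r^3|=3$. Suppose that $\Sigma$ contains a point with $r=R\equiv2\epsilon$. Monotonicity in the ball of radius $\log2$ about that point gives
\begin{equation}\label{density}
\cA(2R)\ge cR^3 .
\end{equation}
Combining this with (\ref{decay}) and (\ref{area}), we get $(R/M)^{\sqrt{12}-3}\ge c/\Theta$. Since $1/(\sqrt{12}-3)=1+2/\sqrt3$, this is false if $c_0$ is small enough. So $\Sigma$ does not meet $r=2\epsilon$. Any part of it at smaller $r$ could then be deleted, and by minimality there is none.

\medskip\noindent\emph{Step 5: the grand potential.}
Let $\mu<\epsilon$, and let $\Sigma'$ be any admissible brane. The potential $A=\mu\min(r/\epsilon,1)$ is admissible, and
\[
S[\Sigma',A]\ge\sigma(\Sigma'\cap\{r>\epsilon\})+\sqrt{1-\mu^2/\epsilon^2}\;\sigma(\Sigma'\cap\{r\le\epsilon\})\ge\sigma(\Sigma).
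\]
By Step 4, $\Sigma$ is itself admissible, and $\sup_AS[\Sigma,A]=\sigma(\Sigma)$. Thus $\mathcal G(\mu,0)=\sigma(\Sigma)$, which is independent of $\mu$. Equality forces any ground state to lie in $r>\epsilon$ and to minimize the area there.

\medskip\noindent\emph{Step 6: time reversal.}
A brane that avoids $r=0$ projects to $S^5$. Because $m$ changes sign, $\Gamma$ covers the equator $z=0$ once. The brane therefore covers the two hemispheres with integer multiplicities that differ by one. The signed fraction $\nu$ of $S^5$ that it covers lies in $\mathbb Z+\frac12$. The reflection $z\to-z$ fixes $\Gamma$ and sends $\nu\to-\nu$, so the brane is not invariant. As shown in \cite{HJK}, the Wess--Zumino term reduces to a Chern--Simons term whose level is $N_c$ times this fraction. This gives the stated Hall conductivity.
\end{proof}

Step 6 also shows that every time reversal invariant brane reaches $r=0$. The next statement therefore covers the symmetric solutions of \cite{HJK}, including the one for a discontinuous step.

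\begin{corollary}
Let a neutral solution at $T=0$ have finite area and no boundary in $r<R_0$. If it reaches $r=0$, it is linearly unstable.
\end{corollary}

\begin{proof}
Steps 1 and 2 use only first and second variations. Their vector fields can be switched off near $r=\delta$ at a cost $O(\cA(\delta))$, which vanishes as $\delta\to0$. A stable solution therefore obeys (\ref{decay}). This contradicts (\ref{density}) as $R\to0$.
\end{proof}

\section{Thermodynamics}

We now turn to larger chemical potentials. Define
\[
\gamma=\int_0^\infty\frac{dt}{\sqrt{1+t^6}}\approx1.402,\qquad F(s)=\frac1\gamma\int_0^s\frac{dt}{\sqrt{1+t^6}},\qquad P(\mu)=\frac1{4\gamma^3}\int\left(\mu^2-m(x)^2\right)_+^2dx .
\]
The integrand of $P$ is the pressure of homogeneous matter \cite{KO}. One expects it to describe a wide wall. A gradient expansion does not establish this, since gradients in $x$ enter as $r^{-4}$ near the horizon. We use global bounds instead.

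\begin{theorem}
For $0<\mu<M$,
\begin{equation}\label{eos}
-P\!\left(\mu+\frac{\mu^3}{\Lambda^2}\right)\le\Omega(\mu,0)\le-P(\mu)+CK\log\frac\Lambda\mu+\frac{\ell\mu^6}{4\Lambda^2}.
\end{equation}
\end{theorem}

\begin{proof}
The homogeneous solution \cite{KO} with mass $0\le k<\mu$ is
\begin{equation}\label{leaf}
|w|=kF(\rho/b),\qquad A=\mu F(\rho/b),\qquad b=\sqrt{\mu^2-k^2}/\gamma .
\end{equation}
Equivalently $|w|=uJ$ and $A=vJ$, where $J=\int_0^\rho(t^6+b^6)^{-1/2}dt$ and the constants obey $v^2-u^2=b^6$. We also need
\[
U=\int_0^\rho\frac{t^6\,dt}{\sqrt{t^6+b^6}}=\frac14\left[\rho\sqrt{\rho^6+b^6}-\gamma b^4F(\rho/b)\right].
\]
Since $0\le1-F(s)\le1/(2\gamma s^2)$, it satisfies
\begin{equation}\label{Ubound}
0\le U-\frac{\rho^4}4+\frac{\gamma b^4}4\le\frac{b^6}{4\rho^2}.
\end{equation}

\emph{Lower bound.} We turn the family (\ref{leaf}) into a calibration. Eliminating $k$, the points with $A=\varphi$ form the ellipse
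\[
\frac{\rho^2}{\alpha(\varphi)^2}+\frac{|w|^2}{\varphi^2}=1,\qquad \alpha(\varphi)=\frac\mu\gamma F^{-1}(\varphi/\mu).
\]
These nested ellipses fill the strip $|w|<\mu$. They define $\varphi$, $b$ and $U$ there as functions of $(\rho,|w|)$, with no dependence on $x$. For $|w|\ge\mu$ put $\varphi=\mu$ and $b=0$.

Concavity of $F$ gives $\alpha\ge\varphi$ and $\alpha'\ge\alpha/\varphi$. The Euclidean gradient of $\varphi$ then satisfies
\[
|\partial\varphi|=\frac{\left(\rho^2/\alpha^4+|w|^2/\varphi^4\right)^{1/2}}{\rho^2\alpha'/\alpha^3+|w|^2/\varphi^3}\le1 .
\]
Hence $\varphi\le r$, and $E\le1$ on every surface.

Write $U=\int_0^\rho\sqrt{t^6+b^6}\,dt+u|w|-v\varphi$ and differentiate. The variations of $b,u,v$ cancel, leaving
\[
dU=\sqrt{\rho^6+b^6}\,d\rho+u\,d|w|-v\,d\varphi .
\]
In the metric $d\rho^2+d|w|^2-d\varphi^2$, this is the inner product with the vector $(\sqrt{\rho^6+b^6},u,v)$. That vector has squared length $\rho^6$ and is tangent to the graph of $\varphi$, on which the metric is nonnegative. The Cauchy--Schwarz inequality gives $dU^2\le\rho^6(d\rho^2+d|w|^2-d\varphi^2)$, which is also clear for $|w|\ge\mu$. Consequently
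\[
g-\frac{d\varphi^2}{r^2}\ \ge\ r^2dx^2+\frac{dU^2}{r^2\rho^6}+\frac{\rho^2}{r^2}d\Omega_3^2 .
\]
Taking volume elements on $\Sigma$, we get $\sqrt{1-E^2}\,d\sigma\ge|dx\wedge dU\wedge\mathrm{vol}_{S^3}|/2\pi^2$. Now apply Stokes' theorem. There is no contribution from $\rho=0$ or from the horizon, since $U\le\rho^4/4$ and the area is finite. Thus
\[
S[\Sigma,\varphi]\ge\int U(\Lambda,|m(x)|)\,dx\ge\tfrac12L\Lambda^4-P(\mu).
\]
The last step uses (\ref{Ubound}) and the fact that $k\ge|w|$ on each curve (\ref{leaf}).

It remains to meet the boundary condition. Carry out the construction with $\mu'=\mu+\mu^3/\Lambda^2$ in place of $\mu$. At $\rho=\Lambda$ we have $\varphi\ge\mu'(1-\mu'^2/2\gamma^3\Lambda^2)\ge\mu$. At $x=\pm L$ we have $\varphi\ge\min(M,\mu')\ge\mu$. So $\min(\varphi,\mu)$ is admissible, and the truncation cannot lower $S$.

\emph{Upper bound.} Where $|m|\ge\mu$, take the graph $y=m$, $z=0$, and set $v=0$. Elsewhere take
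\[
y=m\,\frac{F(\rho/b)}{F(\Lambda/b)}=uJ(\rho),\qquad z=0,\qquad b=\frac{\sqrt{\mu^2-m^2}}\gamma,\qquad v=\sqrt{u^2+b^6}.
\]
Then $v^2J(\Lambda)^2=m^2+\gamma^2b^2F(\Lambda/b)^2\le\mu^2$.

Any admissible $A$ has $E\ge A_\rho/\sqrt{1+y_\rho^2}$, and $\int A_\rho\,d\rho=\mu$ wherever $v\ne0$. The inequality $X\sqrt{1-E^2}+X'E\le\sqrt{X^2+X'^2}$ then gives
\begin{align*}
S&\le\int dx\left\{\int_0^\Lambda d\rho\,\sqrt{(\rho^6+v^2)(1+y_\rho^2)+\rho^6y_x^2/r^4}-\mu v\right\}\\
&\le\int dx\left\{U(\Lambda)+v^2J(\Lambda)-\mu v+\int_0^\Lambda d\rho\,\frac{\rho^3y_x^2}{2r^4}\right\}.
\end{align*}
Here $U$ is evaluated with the present $b(x)$, and $b=0$ where $|m|\ge\mu$. We have $v^2J(\Lambda)-\mu v\le0$. By (\ref{Ubound}), the $U$ term is at most $\frac12L\Lambda^4-P(\mu)+\ell\mu^6/4\Lambda^2$.

For the gradient term, write $F=F(\rho/b)$ where $|m|<\mu$. From $sF'(s)/F(s)\le C/(1+s^2)$, $F(\Lambda/b)\ge\frac12$ and $\rho\ge\gamma bF$, we have
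\[
|\partial_my|\le CF\left(1+\frac{\mu^2}{b^2+\rho^2}\right),\qquad r\ge\max(\rho,\mu F),\qquad F^2\ge\frac{c\rho^2}{b^2+\rho^2}.
\]
So $\rho^3(\partial_my)^2/r^4$ is at most $C/\rho$ for $\rho>\mu$, and at most $C\rho/(b^2+\rho^2)$ for $\rho<\mu$. Its integral is at most $C[\log(\Lambda/\mu)+\log(2\mu/b)]$. Where $|m|\ge\mu$ the first logarithm alone suffices. Finally,
\[
\int_{|m|<\mu} m'^2\log\frac{2\mu}b\,dx\le\sup m'\int_{-\mu}^{\mu}\log\frac{2\mu}b\,dm\le CK .
\]
The gradient term is therefore at most $CK\log(\Lambda/\mu)$.
\end{proof}

Now stretch a fixed profile, so that $P\propto\ell$ and $K\propto1/\ell$. Let $M\ell\to\infty$ and $\Lambda/M\to\infty$, with $\log(\Lambda/M)\ll(M\ell)^2$. Then (\ref{eos}) gives $\Omega/P\to-1$. Derivatives of convergent concave functions converge wherever the limit is differentiable, so
\begin{equation}
n(\mu)=\frac{\mu}{\gamma^3}\int\left(\mu^2-m(x)^2\right)_+dx\;\left[1+o(1)\right].
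\end{equation}
The leading term has a strictly positive derivative, so this state is compressible. The profile of \cite{Rozali} is $m=M_\infty\tanh(ax/2)$. For it, in the same limit and for $0<\mu<M_\infty$,
\begin{equation}
n\simeq\frac{4\mu}{\gamma^3a}\left[M_\infty\mu-(M_\infty^2-\mu^2)\operatorname{artanh}\frac\mu{M_\infty}\right].
\end{equation}
The cubic law of \cite{Rozali} is the value of the integrand at $m=0$. The charged layer widens with $\mu$, so for $\mu\ll M_\infty$ the density per unit area is instead $4\mu^4/[3\gamma^3m'(0)]$. Theorems 1 and 2 together show that a sufficiently wide wall passes from an insulator to a charged state at some $\mu_c$ with $\mu_*\le\mu_c<M$.

The temperature dependence can be controlled for walls of any width.

\begin{theorem}
Let $\pi T<M$ and $Z=[1-(\pi T/M)^3]^{-1}$. If $Z\mu+\pi T\le M$, then
\begin{equation}\label{thermal}
Z^{-3}\,\mathcal G(Z\mu+\pi T,0)\le\mathcal G(\mu,T)\le\mathcal G(\mu+\pi T,0).
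\end{equation}
\end{theorem}

\begin{proof}
The field $E$ is the norm of $\nabla A$ in the metric $\hat g=dr^2+r^2f(r^2dx^2+d\Omega_5^2)$. Up to the constant $1/2\pi^2$, the element $d\sigma$ is the root sum of squares of components of four types:
\[
r^3\,dr\,dx\,d\Omega^3,\qquad r^2\,dr\,d\Omega^4,\qquad r^4\sqrt f\,dx\,d\Omega^4,\qquad r^3\sqrt f\,d\Omega^5,
\]
where $d\Omega^j$ stands for $j$ directions on the sphere. Both $\hat g$ and $d\sigma$ are largest at $T=0$.

Take any brane at $T=0$ and keep its part in $r>r_H$. Let $A$ be admissible on that part at temperature $T$. The function equal to $A+r_H$ for $r>r_H$, and to $r$ for $r\le r_H$, is admissible at $T=0$ with chemical potential $\mu+r_H$. Its action is no smaller. This proves the upper bound.

For the lower bound, map a brane at temperature $T$ to one at $T=0$ by
\[
\tilde r=Z\left(r-r_H^3/r^2\right)\quad\text{for }r\le M,\qquad \tilde r=r\quad\text{for }r\ge M .
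\]
This fixes $\Gamma$. The function $\tilde r(r)$ is concave and satisfies
\[
\tilde r'\ge1,\qquad \tilde r\le r,\qquad \tilde r\le Zr\sqrt f,\qquad (\tilde r/r)^2\,\tilde r'\le Z^3 .
\]
The third inequality follows from $\sqrt f\ge1-j$, and the fourth from $(1-j)^2(1+2j)\le1$, where $j=r_H^3/r^3$. Hence the area element grows by at most $Z^3$. In the metric $\hat g$, radial lengths grow by $\tilde r'$ and all other lengths by at most $Z$.

Define the convex increasing function $\Psi$ by $\Psi(\tilde r)=r-r_H$. Let $\tilde A$ be admissible on the image, with chemical potential $\tilde r(Z\mu+r_H)\le Z\mu+r_H$. Put $A=\Psi(\tilde A)/Z$, which equals $\mu$ on $\Gamma$. Since $\tilde A\le\tilde r$, we have $A\le r-r_H$ and $\Psi'(\tilde A)\le1/\tilde r'$. It follows that $E\le\tilde E$. So $A$ is admissible, and its action is at least $Z^{-3}$ times that of $\tilde A$. Take the supremum and the infimum, and use the monotonicity of $\mathcal G$ in $\mu$.
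\end{proof}

A concave function is locally Lipschitz. At fixed cutoffs, (\ref{thermal}) therefore gives
\[
\Omega(\mu,T)=\Omega(\mu+\pi T,0)+O(T^3),
\]
uniformly on compact subsets of $0<\mu<M$. Let $n>0$ be below the zero temperature density reached as $\mu\to M$. The Legendre transform $\mathcal F=\sup_\mu(\Omega+\mu n)$ is then
\begin{equation}
\mathcal F(n,T)=\mathcal F(n,0)-\pi Tn+O(T^3).
\end{equation}
In physical units the interface has a residual entropy of $\sqrt\lambda/2$ per quark.

A Fermi surface, or any scaling with $\theta=2$, would give no linear term and a nonzero $T^2$ term. Both predictions fail. At fixed $\mu$ the leading thermal correction has relative size $T/\mu$, and the fit in \cite{Rozali} omitted a term of this order. A $T^2$ term can appear at fixed $\mu$, but it comes entirely from expanding the shift $\mu\to\mu+\pi T$.

\section{Conclusions and Outlook}

The topology of the bulk does not keep this interface gapless. It forbids only a brane that is both symmetric and detached from the horizon, and the dynamics gives up the symmetry. The result is an anomalous Hall insulator, as suggested in \cite{KS}. Wide walls acquire a compressible state at larger chemical potential, whose thermodynamics is not that of a Fermi liquid.

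Our statements concern a classical probe that is uniform along the wall and carries no magnetic worldvolume field. Striped states, for example, are outside this class. The constant and the exponent in Theorem 1 have not been optimized. Its bound degenerates for a discontinuous step, although the corollary still applies there. The error in Theorem 2 grows logarithmically with $\Lambda$, and the $O(T^3)$ remainder following Theorem 3 depends on both cutoffs.

It would be interesting to find the order of the transition at $\mu_c$, and to learn whether time reversal is restored there or at a higher density. The identity (\ref{second}) holds for arbitrary embeddings, so similar arguments may determine the infrared fate of other nonsupersymmetric brane defects.

\end{document}
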